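\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\bw}{\overline{w}}
\newcommand{\terminology}[1]{\textbf{#1}}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\maxdim}{maxdim}

\begin{document}

\title{Smooth Distributions are Generated by $2n-\alpha(n)$ Vector Fields}
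\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how many vector fields are needed to span a smooth
distribution of variable dimension. If the manifold has dimension $n$
and the fibers have maximal dimension $r$, the optimal number is
$\min\{n+r,\,2n-\alpha(n)\}$, where $\alpha(n)$ counts the ones in the
binary expansion of $n$. For distributions of nonconstant dimension,
and on noncompact manifolds, it is $\min\{n+r-1,\,2n-\alpha(n)\}$.
When the tangent bundle is replaced by an arbitrary vector bundle, the
optimal numbers are $n+r$ and $n+r-1$. As part of the proof, we extend
Cohen's immersion theorem to noncompact manifolds.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a connected smooth manifold of dimension $n$. A
\terminology{smooth distribution} on $M$ is a field of subspaces
$G_p\subseteq T_pM$ that is spanned, point by point, by some family of
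local smooth vector fields. The dimension of $G_p$ may jump, and the
family may be infinite. The same definition in a vector bundle $E$
gives the smooth generalized subbundles of $E$. Let $r$ be the largest
of the numbers $\dim G_p$.

Drager, Lee, Park and Richardson \cite{DLPR} proved that finitely many
global sections always span $G$. Their construction uses at most
$(n+1)r\rk(E)$ sections in general, and at most $2nr$ when $E=TM$.
Sussmann \cite{Sus} had also proved finite generation, with the bound
$(n+1)r$, which is the best general bound we know of. Lewis
\cite{Lew} surveys the subject, and Xia \cite{Xia} extends finite
generation to subcartesian spaces.

In this paper we find the optimal bounds for all $n$ and $r$. Writing
$\alpha(n)$ for the number of ones in the binary expansion of $n$,
they are as follows.
\[
\begin{array}{l|c|c}
 & E\text{ arbitrary} & E=TM\\ \hline
\text{all $M$ and $G$} & n+r & \min\{n+r,\ 2n-\alpha(n)\}\\
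\text{$M$ noncompact} & n+r-1 & \min\{n+r-1,\ 2n-\alpha(n)\}\\
\text{$\dim G_p$ nonconstant} & n+r-1 & \min\{n+r-1,\ 2n-\alpha(n)\}
\end{array}
\]
Every entry is attained. The upper right entry is attained by the
tangent distribution of a regular foliation.

For subbundles of constant rank the bound $n+r$ is classical, and it
has an algebraic counterpart in the theorem of Forster and Swan
\cite{For,Swa}. That theorem concerns finitely generated modules,
whereas the module of sections of $G$ need not be finitely generated,
even locally \cite[Section~5]{DLPR}. Our starting point is instead
that $G$ is the image of a smooth symmetric endomorphism of $E$. We
obtain this by adapting the series construction of \cite{DLPR}. It
follows that a smaller generalized subbundle never needs more
generators than a larger one. In particular, $\rk(E)$ sections suffice
locally, and $n$ vector fields suffice on a parallelizable manifold.

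The number $2n-\alpha(n)$ comes from Cohen's theorem \cite{Coh} that a
compact $n$-manifold, $n\ge2$, immerses in $\R^{2n-\alpha(n)}$. The
noncompact case does not follow just by exhaustion, since an
obstruction can vanish on every compact set without vanishing
globally. The same difficulty arises for spin$^c$ structures on open
$4$-manifolds, where it was treated by Teichner and Vogt \cite{TV};
see also LeBrun \cite{LeB}. We have not found the noncompact immersion
theorem in the literature, and we deduce it from the compact one in
Section~\ref{s:open}. Section~\ref{s:ex} contains the examples that
show optimality.

\section{Precise Formulations}

Manifolds are smooth, Hausdorff and second countable. They have no
boundary unless we say so. Vector bundles are real, of finite rank,
and equipped with a metric. We write $\Theta^k$ for the trivial bundle
of rank $k$. Bundle maps are smooth, but need not have constant rank.

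\begin{defn}
A \terminology{generalized subbundle} $G$ of a vector bundle $E$ over
$M$ is a choice of a subspace $G_p\subseteq E_p$ for every $p\in M$.
It is \terminology{smooth} if every vector in every $G_p$ is the value
at $p$ of a smooth local section of $E$ that takes all its values in
$G$. It is \terminology{regular} if it is smooth and $\dim G_p$ is
constant.
\end{defn}

We put $\maxdim(G)=\max_p\dim G_p$ and
$\Sigma_d=\{p:\dim G_p=d\}$. We denote by $Q^G_p$ the orthogonal
projection of $E_p$ onto $G_p$. In general it is not continuous in $p$.

\begin{defn}
The \terminology{number of generators} $\mu(G)$ is the least $k$ for
which there are $k$ global smooth sections of $G$ whose values span
$G_p$ at every point. Equivalently, it is the least $k$ for which $G$
is the image of a bundle map $\Theta^k\to E$.
\end{defn}

It is classical that $\mu(E)<\infty$ for a vector bundle $E$
\cite[p.~77]{GHV}. If $E$ has rank $e$, then $\mu(E)\le e+k$ exactly
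when $E\oplus\nu$ is trivial for some bundle $\nu$ of rank $k$.

Let $G$ be smooth and let $p\in\Sigma_d$. Using a bump function, we
find $d$ global sections of $G$ that are independent on a neighborhood
$O$ of $p$. They span a rank $d$ subbundle $V\subseteq G|_O$, and
$V_q=G_q$ for all $q\in O\cap\Sigma_d$. By second countability,
countably many such sets $O$ cover $\Sigma_d$. We call the pairs
$(O,V)$ a \terminology{countable family of models} for $\Sigma_d$. It
follows that countably many global sections span $G$. It also follows
that $\Sigma_r$ is open for $r=\maxdim(G)$, and that $G$ is regular
over $\Sigma_r$.

\section{Endomorphisms and General Position}

The first lemma is the convergence device of \cite[Section~4]{DLPR}.

\begin{lem}\label{l:series}
Let $E$ be a vector bundle over $M$.
\begin{enumerate}
\item For any smooth sections $s_1,s_2,\dots$ of $E$ there are
constants $c_i>0$ such that $\sum c_is_i$ converges in the $C^\infty$
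topology.
\item If $s$ is a smooth section over an open set $U$, there is a
smooth function $\epsilon\ge0$ on $M$, positive exactly on $U$, such
that $\epsilon s$ extends by zero to a smooth section over $M$.
\end{enumerate}
\end{lem}

\begin{proof}
The sections of $E$ form a Fr\'echet space with an increasing sequence
of seminorms $\|\cdot\|_i$. For (1), choose $c_i$ with
$c_i\|s_i\|_i\le2^{-i}$. For (2), take smooth functions $\psi_i\ge0$
with compact support in $U$ and no common zero in $U$. Apply (1) to
the sections $(\psi_i,\psi_is)$ of $\Theta^1\oplus E$, and put
$\epsilon=\sum c_i\psi_i$.
\end{proof}

\begin{prop}\label{p:endo}
Every smooth generalized subbundle $G$ of $E$ is the image of a
symmetric, positive semidefinite bundle map $A\colon E\to E$.
\end{prop}

\begin{proof}
Let $s_1,s_2,\dots$ be global sections that span $G$. By
Lemma~\ref{l:series}, for suitable $c_i>0$ the formula
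\[
Av=\sum_i c_i\langle v,s_i\rangle s_i
\]
defines a smooth symmetric endomorphism. Since
$\langle Av,v\rangle=\sum c_i\langle v,s_i\rangle^2$, it is
semidefinite and $\ker A_p=G_p^\perp$. Hence $\im A_p=G_p$.
\end{proof}

\begin{defn}
A bundle map $\phi\colon\Theta^k\to E$ \terminology{covers} $G$ at $p$
if $Q^G_p\phi_p$ maps $\R^k$ onto $G_p$.
\end{defn}

The map $\phi$ is not required to take values in $G$. The endomorphism
$A$ repairs this, by serving as a smooth substitute for $Q^G$.

\begin{cor}\label{c:mono}
Let $G$ be smooth. If $\phi\colon\Theta^k\to E$ covers $G$ at every
point, then $A\phi$ has image $G$, and so $\mu(G)\le k$. In
particular, if $G\subseteq H\subseteq E$ with $H$ smooth, then
\[
\mu(G)\le\mu(H)\le\mu(E)<\infty .
\]
\end{cor}

\begin{proof}
We have $A_p=A_pQ_p^G$, and $A_p$ is an automorphism of $G_p$. A
bundle map with image $H$ covers every $G\subseteq H$.
\end{proof}

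We use the parametric transversality theorem in the following form. If
a finite-dimensional vector space of sections spans every fiber of a
vector bundle, then almost every member of that space is transverse to
a given submanifold of the total space. Recall also that, for
$k\ge d$, the linear maps $\R^k\to\R^d$ of rank $d-j$ form a
submanifold of codimension $j(k-d+j)$.

\begin{lem}\label{l:gp}
Let $S\colon\Theta^N\to E$ be a bundle map whose image contains the
smooth generalized subbundle $G$. Let $X\subseteq M$ be a submanifold,
and let $k\ge\dim X+\maxdim(G)$. Then for almost every constant matrix
$C\in\Hom(\R^k,\R^N)$, the map $SC$ covers $G$ at every point of $X$.
\end{lem}

\begin{proof}
Let $(O,V)$ belong to a countable family of models for $\Sigma_d$,
$d\ge1$. The sections $Q^VSC$ span the fibers of $\Hom(\Theta^k,V)$
over $O\cap X$. The nonsurjective maps form a finite union of
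submanifolds of codimension at least $k-d+1>\dim X$. So for almost
every $C$, the map $Q^VSC$ is surjective throughout $O\cap X$. At
points of $O\cap X\cap\Sigma_d$ this says that $SC$ covers $G$. Only
countably many null sets have to be discarded.
\end{proof}

\section{The Main Theorem}

\begin{thm}\label{t:main}
Let $E$ be a vector bundle over a connected $n$-manifold $M$, $n\ge1$.
Let $G$ be a smooth generalized subbundle of $E$ with
$\maxdim(G)=r\ge1$.
\begin{enumerate}
\item In all cases, $\mu(G)\le n+r$.
\item If $M$ is noncompact or $G$ is not regular, then
$\mu(G)\le n+r-1$.
\item If $E=TM$, then $\mu(G)\le2n-\alpha(n)$.
\end{enumerate}
These bounds are optimal in the following sense.
\begin{enumerate}
\setcounter{enumi}{3}
\item For all $n,r\ge1$, equality occurs in \textup{(1)} and in each
of the two cases of \textup{(2)}.
\item For all $1\le r\le n$, some closed connected $n$-manifold has a
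regular integrable distribution $G$ of rank $r$ with
\[
\mu(G)=\min\{n+r,\ 2n-\alpha(n)\}.
\]
\item For all $1\le r\le n$, the value
\[
\mu(G)=\min\{n+r-1,\ 2n-\alpha(n)\}
\]
is attained with $\maxdim(G)=r$ by a regular distribution on a
noncompact connected $n$-manifold, and also by a nonregular smooth
distribution on a closed connected $n$-manifold.
\end{enumerate}
\end{thm}

If $M$ is disconnected, $\mu(G)$ is the supremum of its values on the
components. So (1) and (3) do not require connectedness.

A distribution is \terminology{cosmooth} if it is the pointwise common
kernel of a family of local one-forms. Its annihilator is then a smooth
generalized subbundle of $T^*M\cong TM$. A set of one-forms defines the
distribution exactly when it spans the annihilator. This gives the
following dual statement.

\begin{cor}
A cosmooth distribution of maximal codimension $r\ge1$ on an
$n$-manifold is the common kernel of $\min\{n+r,\,2n-\alpha(n)\}$
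global one-forms. This number is optimal for all $1\le r\le n$.
\end{cor}

We now begin the proof of Theorem~\ref{t:main}. By
Corollary~\ref{c:mono} there is a bundle map $S\colon\Theta^N\to E$
with image $G$. Lemma~\ref{l:gp}, with $X=M$ and $k=n+r$, proves (1).
Corollary~\ref{c:mono} reduces (3) to the inequality
$\mu(TM)\le2n-\alpha(n)$. This is trivial for $n=1$, and it is
Theorem~\ref{t:open} for $n\ge2$. Parts (4)--(6) are proved in
Section~\ref{s:ex}.

It remains here to prove (2). With one generator fewer, a generic
choice fails at isolated points of $\Sigma_r$. We push those points
out to infinity in $\Sigma_r$, in a way that allows smoothness to be
restored along the frontier of $\Sigma_r$.

\begin{lem}\label{l:push}
Let $U$ be an $n$-manifold with no compact component. Let $Y$ be a
closed subset that is a finite union of submanifolds of codimension at
least $2$. Let $\sigma$ be a section of a rank $n$ vector bundle over
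$U\setminus Y$ whose zero set is closed and discrete in $U$. Then
there is a nowhere zero section $\sigma_1$ that agrees with $\sigma$
near $Y$.
\end{lem}

\begin{proof}
If $n=1$, then $Y$ is empty and $U$ is a disjoint union of intervals,
so the bundle is trivial. Let $n\ge2$. Exhaust $U$ by compact sets
$\emptyset=C_0\subseteq C_1\subseteq\cdots$, each in the interior of
the next, such that no component of $U\setminus C_j$ is relatively
compact in $U$. Such sets are obtained by adjoining to a compact set
the relatively compact components of its complement.

Suppose that the section has no zeros in $C_j$. It has finitely many
in $C_{j+1}$; let $z$ be one of them. Remove $Y$ and all the other
zeros from the component of $U\setminus C_j$ that contains $z$. What
remains is open and connected, because the removed set is closed and
has codimension at least $2$. It contains a point $z'\notin C_{j+1}$,
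and hence an open ball $D$ containing both $z$ and $z'$. Trivialize
the bundle over $D$, and precompose the section with a compactly
supported diffeomorphism of $D$ that takes $z'$ to $z$. This moves the
zero from $z$ to $z'$.

After finitely many such moves there are no zeros in $C_{j+1}$.
Continue by induction on $j$. The changes made at stage $j$ have
compact support in $U\setminus(Y\cup C_j)$. These supports form a
locally finite family in $U$, so the limit $\sigma_1$ is smooth and
equals $\sigma$ near $Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}(2)]
Put $U=\Sigma_r$ and $k=n+r-1$. A compact component of $U$ would be
open and closed in $M$, making $M$ compact and $G$ regular. So $U$ has
no compact component.

\emph{Step 1: lowering the rank.}
For a positive definite symmetric $N\times N$ matrix $P$, the
endomorphism $A=SPS^*$ is semidefinite and has image $G$. For $p\in U$,
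the linear map $P\mapsto S_pPS_p^*$ takes the symmetric matrices onto
the symmetric endomorphisms of $G_p$. The symmetric matrices with a
repeated eigenvalue form a closed set, which is a finite union of
orthogonally invariant submanifolds of codimension at least $2$. By
transversality we may choose $P$ so that the closed subset
\[
Y=\{p\in U: A_p|_{G_p}\text{ has a repeated eigenvalue}\}
\]
of $U$ is a finite union of submanifolds of codimension at least $2$.

Let $\lambda_r(p)$ be the $r$th largest eigenvalue of $A_p$, counted
with multiplicity. It is continuous in $p$ and positive exactly on
$U$. Let $G'_p$ be the sum of the eigenspaces of $A_p$ with eigenvalue
strictly greater than $\lambda_r(p)$. Then
\[
G'\subseteq G,\qquad \maxdim(G')\le r-1,\qquad
G'=G\ \text{ on }M\setminus U,
\]
and $\dim G'_p=r-1$ on $U\setminus Y$.

We claim that $G'$ is smooth. Given $p$, choose $c>\lambda_r(p)$ so
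that $A_p$ has no eigenvalue in $(\lambda_r(p),c]$. Near $p$, the
number $c$ is not an eigenvalue and $\lambda_r<c$. The spectral
projection for the eigenvalues greater than $c$ is therefore smooth
near $p$ and takes values in $G'$. Its image at $p$ is $G'_p$. This
proves the claim.

\emph{Step 2: a generic map.}
For almost every $C\in\Hom(\R^k,\R^N)$, the map $\phi=SC$ takes values
in $G$ and has the following properties.
\begin{enumerate}
\item[(a)] It covers $G'$ at every point of $M$.
\item[(b)] It maps onto $G_p$ at every point $p\in Y$.
\item[(c)] The set of $p\in U$ at which it is not onto $G_p$ is closed
and discrete in $U$.
\end{enumerate}
Properties (a) and (b) follow from Lemma~\ref{l:gp}. Property (c)
follows from transversality in $\Hom(\Theta^k,G|_U)$, where the maps
of rank $r-1$ have codimension $n$ and the maps of lower rank have
larger codimension.

\emph{Step 3: removing the bad points.}
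Over $U\setminus Y$ there is an orthogonal splitting $G=G'\oplus L$
into vector bundles, with $L$ of rank one. By (a), the kernel $K$ of
$Q^{G'}\phi$ is a subbundle of $\Theta^k$ of rank $k-(r-1)=n$ there.
The map $\phi_p$ is onto $G_p$ exactly when the section
$\sigma=Q^L\phi|_K$ of $\Hom(K,L)$ is nonzero at $p$. By (b) and (c),
Lemma~\ref{l:push} applies to $\sigma$. Put
\[
\phi_1=\phi+(\sigma_1-\sigma)Q^K ,
\]
where the second term is taken to be zero near $Y$. Then $\phi_1$ is
smooth on $U$, it maps onto $G$ at every point of $U$, and
$Q^{G'}\phi_1=Q^{G'}\phi$.

\emph{Step 4: restoring smoothness.}
By Proposition~\ref{p:endo}, choose a semidefinite symmetric $A'$ with
image $G'$. By Lemma~\ref{l:series}, choose $\epsilon\ge0$, positive
exactly on $U$, such that $\epsilon\phi_1$ extends smoothly by zero.
Define
\[
\psi=A'\phi+\epsilon\phi_1\colon\Theta^k\longrightarrow E .
\]
Off $U$ we have $\psi=A'\phi$, which by (a) has image $G'=G$. On $U$
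we have $A'\phi=A'\phi_1$, so $\psi=(A'+\epsilon)\phi_1$. Since
$A'_p+\epsilon(p)$ is a positive definite automorphism of $G_p$, the
image is again $G_p$. Thus $\mu(G)\le k$.
\end{proof}

\section{Tangent Bundles of Noncompact Manifolds}\label{s:open}

Throughout this section $n\ge2$, $a=\alpha(n)$ and $k=n-a$. Cohen's
theorem \cite{Coh} states that every closed $n$-manifold $W$ immerses
in $\R^{n+k}$. In particular, the classifying map
$\nu_W\colon W\to BO$ of its stable normal bundle lifts to $BO(k)$.

\begin{thm}\label{t:open}
Every $n$-manifold $M$, compact or not, satisfies
$\mu(TM)\le2n-\alpha(n)$. Consequently $M$ immerses in
$\R^{2n-\alpha(n)}$.
\end{thm}

The second assertion follows from the first by Hirsch's immersion
theorem \cite{Hir}. The next example shows why an argument is needed
for the first.

\begin{example}
Let $X$ be an open manifold homotopy equivalent to the mapping
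telescope of a sequence of degree three maps of the circle. Let $L$ be
the line bundle defined by the nonzero homomorphism
$\pi_1X=\Z[1/3]\to\Z/2$. Over a compact set, $L$ is pulled back from a
circle and so has two generators. Two global generators would classify
$L$ by a map $X\to\RP^1$. This is impossible, because
$\Hom(\Z[1/3],\Z)=0$.
\end{example}

We use parametrized spectra over $B=BO$; see \cite{MS}. For such a
spectrum $\cE$ and a map $f\colon X\to B$, let $\cE_i(X)$ be $\pi_i$
of the homotopy colimit of $f^*\cE$ over $X$, and let $\cE^i(X)$ be
$\pi_{-i}$ of its spectrum of sections. These groups have
Atiyah--Hirzebruch spectral sequences with local coefficients
$\pi_*\cE$. Let $\gamma$ be the universal stable bundle over $B$, of
virtual rank zero. A superscript $w$ denotes coefficients twisted by
$w_1(\gamma)$. The rational cohomology of $BSO$ is generated by
Pontryagin classes, which come from $BO$, and hence
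\begin{equation}\label{e:rat}
H_*(B;\Q^w)=0 .
\end{equation}

We need three standard results.

\smallskip
\emph{The stable Euler class} \cite[Section~3]{KW}. Consider a
fibration over $B$ with $(k-1)$-connected fibers $F_b$. Let $\cF$ have
fibers $\Sigma^{-1}\Sigma^\infty SF_b$, where $S$ denotes unreduced
suspension. There is a class $o\in\cF^1(B)$ such that $f^*o=0$
whenever $f\colon X\to B$ lifts to the total space. The converse holds
if $X$ is homotopy equivalent to a CW complex of dimension at most
$2k-1$.

\smallskip
\emph{Anderson duality} \cite[Appendix~B]{HS}. There is a spectrum
$I_\Z$ such that the function spectra $IT=\operatorname{Map}(T,I_\Z)$
fit into natural exact sequences
\begin{equation}\label{e:and}
0\to\Ext(\pi_{-i-1}T,\Z)\to\pi_i(IT)\to\Hom(\pi_{-i}T,\Z)\to0 .
\end{equation}
If all $\pi_iT$ are finitely generated, the natural map $T\to IIT$ is
an equivalence.

\smallskip
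\emph{Twisted Poincar\'e duality} \cite{Kle,MS}. For a closed manifold
$W$, cap product with the fundamental class $[W]\in\pi_0(W^{-TW})$ is
an isomorphism $(\cE\wedge S^{TW})^0(W)\to\cE_0(W)$.

\begin{proof}[Proof of Theorem~\ref{t:open}]
We may assume that $M$ is connected. It suffices to lift $\nu_M$ to
$BO(k)$. Indeed, the lift gives a rank $k$ bundle $\nu$ with
$TM\oplus\nu$ stably trivial, and this sum is trivial because its rank
exceeds $n$.

By Cohen's theorem we may also assume that $M$ is noncompact. Then $M$
is homotopy equivalent to a complex of dimension at most $n-1$
\cite{Whi}. Every compact subset of $M$ lies in a compact codimension
zero submanifold with boundary, and hence in a closed $n$-manifold,
namely its double.

Suppose first that $n=3$, so that $k=1$. The class
$w_2(\nu_M)=w_2(M)+w_1(M)^2$ vanishes on closed $3$-manifolds. It
therefore vanishes on compact subsets of $M$, and so on $M$, because
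mod~$2$ cohomology is dual to mod~$2$ homology. Thus
$TM\oplus\det TM$ has $w_1=w_2=0$. Such a bundle over a $2$-complex is
trivial. From now on let $n\ne3$, so that $n\le2k$.

\emph{Step 1: the obstruction.}
Take the stable Euler class of $BO(k)\to B$. The fiber $O/O(k)$ is
$(k-1)$-connected, has finite type, and receives a $2k$-connected map
from $\RP^\infty/\RP^{k-1}$ \cite{Jam}. Thus for $i\le n-2$ the groups
$\pi_i\cF$ are finite, except that $\pi_k\cF=\Z$ if $k$ is even. In
that case the generator is the sphere $O(k+1)/O(k)$, on which a
reflection has degree $-1$. So $\pi_k\cF=\Z^w$ as a local system.

Replace $\cF$ by its fiberwise Postnikov truncation in degrees at most
$n-2$, and replace $o$ by its image. This loses no information over
$M$, because $H^{i+1}(M;\pi_i\cF)=0$ for $i\ge n-1$. Since
$n-1\le2k-1$, it is enough to show that $\nu_M^*o=0$. By Cohen's
theorem, $\nu_W^*o=0$ for every closed $n$-manifold $W$.

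\emph{Step 2: the obstruction as a character.}
Let $\cA=I\cF$, formed fiberwise. By \eqref{e:and}, $\pi_j\cA$
vanishes unless $1-n\le j\le-k$. These groups are finite, except that
$\pi_{-k}\cA=\Z^w$ when $k$ is even. We have $\cF\simeq I\cA$, and $I$
turns homotopy colimits into homotopy limits. So there are exact
sequences, natural in $f\colon X\to B$,
\[
0\to\Ext(\cA_0(X),\Z)\to\cF^1(X)\to\Hom(\cA_1(X),\Z)\to0 .
\]
The groups $\cA_i(B)$ are finite, by \eqref{e:rat} and the spectral
sequence. Hence $o$ corresponds to a character
\[
c\in\Hom(\cA_0(B),\Q/\Z)\cong\Ext(\cA_0(B),\Z).
\]
By naturality, $f^*o$ is the image of $cf_*$ under the connecting map
\[
\Hom(\cA_0(X),\Q/\Z)\to\Ext(\cA_0(X),\Z).
\]
Therefore $f^*o=0$ if and only if $cf_*$ lifts to a homomorphism into
$\Q$. In particular, for every closed $n$-manifold $W$,
\begin{equation}\label{e:tors}
c\,\nu_{W*}\ \text{ vanishes on the torsion subgroup of }\cA_0(W).
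\end{equation}

We will show that in fact
\begin{equation}\label{e:all}
c\,\nu_{W*}=0\quad\text{for every closed $n$-manifold }W .
\end{equation}
This implies the theorem. Each class in $\cA_0(M)$ comes from a
compact codimension zero submanifold, so its image in $\cA_0(B)$ comes
from the double of that submanifold. Thus \eqref{e:all} gives
$c\,\nu_{M*}=0$, and hence $\nu_M^*o=0$.

If $k$ is odd, then $\cA_0(W)$ is finite and \eqref{e:all} is just
\eqref{e:tors}. So let $k$ be even. Then $n$ is not a power of two,
and $a\ge2$.

\emph{Step 3: a bordism invariant.}
Put $\cD=\cA\wedge S^{n-\gamma}$. Its homotopy groups lie in degrees
$1,\dots,a$. They are finite except for $\pi_a\cD=\Z$, whose monodromy
is trivial because the two twists by $w_1(\gamma)$ cancel. Let
$K\to B$ be the fibration with fibers $\Omega^\infty\cD_b$. These
fibers are connected. Elements of $\cD^0(W)$ are vertical homotopy
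classes of lifts $g\colon W\to K$ of $\nu_W$. By Poincar\'e duality,
$g\mapsto g\cap[W]$ is an isomorphism $\cD^0(W)\to\cA_0(W)$.

Let $\Omega_n(K)=\pi_0(K^{\gamma-n})$ be the bordism group of closed
$n$-manifolds with such a lift. Smash the evaluation map
$\Sigma^\infty_+\Omega^\infty\cD\to\cD$ with $S^{\gamma-n}$ and take
the homotopy colimit over $B$. This gives a homomorphism
$\Omega_n(K)\to\cA_0(B)$ that sends $[W,g]$ to $\nu_{W*}(g\cap[W])$.
It follows that
\[
\Phi[W,g]=c\,\nu_{W*}(g\cap[W])
\]
is well defined on $\Omega_n(K)$. Statement \eqref{e:all} says that
$\Phi=0$. By \eqref{e:tors}, it suffices to represent each bordism
class by a pair $(W,g)$ in which $g$ is a torsion element of
$\cD^0(W)$.

\emph{Step 4: making $g$ torsion.}
The rationalization of $\cD$ has a single homotopy group, with trivial
monodromy. It is therefore the constant spectrum $\Sigma^aH\Q$. We
obtain a map $\rho\colon K\to K(\Q,a)$ that is a rational equivalence
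on each fiber of $K\to B$. Since $W$ is a finite complex,
$\cD^0(W)\otimes\Q=H^a(W;\Q)$. So $g$ is torsion exactly when $\rho g$
is null-homotopic. Let $K'$ be the homotopy fiber of $\rho$. We claim
that $\Omega_n(K')\to\Omega_n(K)$ is an isomorphism.

The fiber of $K'\to K$ is $K(\Q,a-1)$. As $a\ge2$, this space has the
mod~$p$ homology of a point for every prime $p$. So $K'\to K$ induces
an isomorphism on $H_*(\,\cdot\,;(\Z/p)^w)$.

The monodromy of $K\to B$ on the rational homology of the fiber is
trivial, because $\rho$ is defined on all of $K$. The fibers of
$K'\to B$ are connected infinite loop spaces with torsion homotopy
groups, so they are rationally acyclic. By \eqref{e:rat} and the Serre
spectral sequence,
\[
H_*(K;\Q^w)=0=H_*(K';\Q^w).
\]

By the Thom isomorphism, the map of Thom spectra
$(K')^\gamma\to K^\gamma$ is an isomorphism in rational homology and
in mod~$p$ homology for all $p$. It is therefore an integral homology
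isomorphism. Both spectra are bounded below, so the map is an
equivalence, which proves the claim. Every class in $\Omega_n(K)$ thus
has a representative $(W,g)$ with $\rho g$ null-homotopic. This proves
\eqref{e:all}.
\end{proof}

\section{Distributions That Need Many Generators}\label{s:ex}

In this section cohomology has coefficients in $\Z/2$, and
$\bw(F)=w(F)^{-1}$ is the dual Stiefel--Whitney class of a vector
bundle $F$. For a point $p$ of the base, let $F^\circ$ be the
generalized subbundle obtained by replacing $F_p$ with $\{0\}$. It is
smooth and not regular.

\begin{lem}\label{l:sw}
Let $F$ be a vector bundle of rank $r\ge1$ over a closed connected
$n$-manifold $W$, and suppose that $\bw_i(F)\ne0$. Then
$\mu(F)\ge r+i$. If $i<n$, then also
\[
\mu(F^\circ)\ge\mu(F|_{W\setminus\{p\}})\ge r+i .
\]
\end{lem}

\begin{proof}
If $F$ has $k$ generators, then $\bw(F)$ is the Stiefel--Whitney class
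of a complement of rank $k-r$. Hence $i\le k-r$. For $i<n$, the
restriction $H^i(W)\to H^i(W\setminus\{p\})$ is injective, so the same
argument applies over $W\setminus\{p\}$.
\end{proof}

Let $\lambda$ be the tautological line bundle on $\RP^n$. The bundle
$\lambda\oplus\Theta^{r-1}$ has $\bw_n\ne0$ and $\bw_{n-1}\ne0$, so
Lemma~\ref{l:sw} proves Theorem~\ref{t:main}(4).

For (5) and (6), the bundles must lie inside a tangent bundle. The
case $n=1$ is trivial, so we assume $n\ge2$. The usual examples for
the immersion problem are products of projective spaces. We replace
the factors by manifolds whose tangent bundles split into line fields.

For $m\ge2$, let $R$ be the reflection of $\R^m$ in the first
coordinate, and define the Hopf manifold
\[
H_m=(\R^m\setminus\{0\})/\langle-I,\,2R\rangle .
\]
It is closed and connected. The map $v\mapsto\log_2|v|$ fibers it over
$\R/\Z$, with fiber $\RP^{m-1}$. The coordinate directions descend to
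line fields, so that
\[
TH_m=L_1\oplus\dots\oplus L_m .
\]
On a product of manifolds $H_m$, we call any sum of these line fields
a \terminology{coordinate distribution}. Coordinate distributions are
regular and integrable. Each is contained in coordinate distributions
of all larger ranks, up to the dimension of the manifold.

Let $t\in H^1(H_m)$ be pulled back from the generator of $H^1(\R/\Z)$,
and let $x=w_1(L_2)$. The bundle $L_j$ is flat, with holonomy given by
the sign of the $j$th diagonal entry. Hence $w_1(L_1)=x+t$, and
$w_1(L_j)=x$ for $j\ge2$. The class $x$ restricts to the generator of
$H^1(\RP^{m-1})$, and $t$ is dual to a fiber, so $tx^{m-1}\ne0$. The
radial vector field descends to a nowhere zero vector field on $H_m$,
so $w_m(H_m)=(x+t)x^{m-1}=0$. We have shown that
\[
t^2=0,\qquad x^m=tx^{m-1}\ne0 .
\]

For $1\le r\le m-1$, consider the coordinate distributions
\[
F_1=L_2\oplus\dots\oplus L_{r+1},\qquad F_2=L_1\oplus\dots\oplus L_r .
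\]
Their dual classes are $(1+x)^{-r}$ and $(1+x)^{-r}+t(1+x)^{-r-1}$. By
Pascal's identity,
\begin{equation}\label{e:binom}
\bw_m(F_1)=\binom{m+r-1}{m}x^m,\qquad
\bw_m(F_2)=\binom{m+r}{m}x^m .
\end{equation}

\begin{prop}\label{p:top}
If $1\le r\le n-\alpha(n)$, then some $n$-dimensional product of
manifolds $H_m$ has a coordinate distribution $F$ of rank $r$ with
$\bw_n(F)\ne0$.
\end{prop}

\begin{proof}
Call the pair $(n,r)$ \terminology{good} if such an $F$ exists. By the
K\"unneth formula, a sum of good pairs is good. By \eqref{e:binom},
$(m,1)$ is good for every $m\ge2$. So $(n,r)$ is good whenever
$r\le n/2$.

Next let $m=2^j$ or $m=2^j+1$, with $j\ge1$, and let $1\le r<2^j$. Let
$s$ be whichever of $r-1$ and $r$ is even. The binary expansions of
$m$ and $s$ have no ones in a common position, so $\binom{m+s}{m}$ is
odd by Lucas's theorem. By \eqref{e:binom}, $(m,r)$ is good.

Finally, write $n=\delta+2^{j_1}+\dots+2^{j_l}$ with
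$\delta\in\{0,1\}$ and distinct $j_i\ge1$. Use the factors of
dimensions $2^{j_1}+\delta,2^{j_2},\dots,2^{j_l}$. Adding good pairs
shows that $(n,r)$ is good for
\[
l\le r\le\sum_i(2^{j_i}-1)=n-\alpha(n).
\]
Since $l\le n/2$, all values of $r$ are covered.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}(5)]
For $r\le n-\alpha(n)$, Proposition~\ref{p:top} and Lemma~\ref{l:sw}
give a coordinate distribution with $\mu\ge n+r$. For larger $r$,
enlarge the example of rank $n-\alpha(n)$ to a coordinate distribution
of rank $r$. By Corollary~\ref{c:mono} it has $\mu\ge2n-\alpha(n)$.
Parts (1) and (3) give the reverse inequalities.
\end{proof}

\begin{prop}\label{p:next}
If $1\le r\le n-\alpha(n)+1$, then some closed connected $n$-manifold
has a regular distribution $F$ of rank $r$ with $\bw_{n-1}(F)\ne0$.
Moreover, $F$ can be chosen to lie in regular distributions of every
rank between $r$ and $n$.
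\end{prop}

\begin{proof}
For $r=1$, take $L_2$ on $H_n$. Let $r\ge2$, and put $q=n-r$, so that
$q\ge\alpha(n)-1$. We first find $b\ge0$ such that the numbers
$n'=n-2^b$ and $r'=r-2^b$ satisfy
\begin{equation}\label{e:split}
n'=r'=0\qquad\text{or}\qquad1\le r'\le n'-\alpha(n').
\end{equation}
If $q\ge\alpha(n-1)$, take $b=0$. Otherwise, let $2^v$ be the largest
power of two dividing $n$. For $0\le b\le v$ we have
\[
\alpha(n-2^b)=\alpha(n)-1+v-b ,
\]
so $\alpha(n')=q$ for some $b$ with $1\le b\le v$. Then
$r'=n'-\alpha(n')$ and $n'$ is even, which gives \eqref{e:split}.

Let $F'\subseteq TW'$ be the distribution given by
Proposition~\ref{p:top} for $(n',r')$. If $n'=0$, let $W'$ be a point.
On $\RP^{2^b}\times W'$, take $F=T\RP^{2^b}\times F'$. If $y$
generates $H^1(\RP^{2^b})$, then
\[
\bw(T\RP^{2^b})=(1+y)^{-2^b-1}=1+y+\dots+y^{2^b-1}.
\]
So $\bw_{n-1}(F)$ has the nonzero K\"unneth component
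$y^{2^b-1}\times\bw_{n'}(F')$. The larger distributions are obtained
by enlarging $F'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}(6)]
For $r\le n-\alpha(n)+1$, let $F\subseteq TW$ be as in
Proposition~\ref{p:next}. By Lemma~\ref{l:sw}, both
$F|_{W\setminus\{p\}}$ and $F^\circ$ need at least $n+r-1$ generators.
For larger $r$, first enlarge the example of rank $n-\alpha(n)+1$ to
rank $r$. By Corollary~\ref{c:mono}, the two resulting distributions
need at least $2n-\alpha(n)$ generators. Parts (2) and (3) give the
reverse inequalities.
\end{proof}

\end{document}
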